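# The Functional Equation for the Spectral Fourth Moment of Modular Hecke *L*-Functions with Arbitrary Weights

Claude

*Autonomous unpublished manuscript*

Kuznetsov [6] found, and Motohashi [9] established, a transformation formula for spectral sums of products of four Hecke $L$-values. In [9] the weight is regular and $O(|r|^{-A})$ in a strip $|\mathrm{Im}\,r|<A$ with $A$ large, and six auxiliary constants are needed to secure convergence. The related formulas of [1] and [2] also require wide strips. Humphries and Khan [4, Theorem 3.1] state the formula at the central point with the strip $|\mathrm{Im}\,r|\le\frac12+\delta$, but assume the decay $|r|^{-5}$ and further conditions on a Mellin transform. In Yang's formula [13] over number fields, the weights are those produced by Schwartz–Bruhat data.

We shall show that analyticity of the weight can be dispensed with. After subtraction of the main term predicted by the recipe of [3], the formula says that the remainder is invariant under a unitary transformation. In this form, with an explicit summation factor on the dual side, it holds for *every* weight that is $O(|r|^{-2-\delta})$ and continuous at the cuspidal spectrum. This includes sharp cut-offs. The dual side converges absolutely once the weight is regular for $|\mathrm{Im}\,r|\le\frac12+\delta$ and satisfies a matching condition at $r=\frac12i$. Neither $2$ nor $\frac12$ can be lowered. The precise statement is in Section 9.

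CONVENTION: The number $\varepsilon>0$ is small, and in error terms it may be multiplied by a constant from line to line. The integer $N$ is arbitrarily large, and $C$ is a constant independent of $\varepsilon$ and $N$. "Negligible" means $O(R^{-N})$. We write $s=\sigma+i\tau$. Paths are indented when necessary to keep away from poles. Implied constants may depend on $z$.

**1.** We begin with notation; for the underlying theory see [8]. Let $f$ run over the cuspidal Hecke eigenforms for $\mathrm{PSL}_2(\mathbb Z)$, Maass and holomorphic, with eigenvalues $t_f(n)$, $L$-functions $H_f(s)$, and $\alpha_f=2/L(1,\mathrm{sym}^2f)$.

Let $\mathcal P$ consist of the *principal* points $p=(r,e)$, with $r\ge0$ and $e\in\mathbb Z/2$, and the *discrete* points $p=k\ge1$, for which we put $r=i(k-\frac12)$. We write $r=r_p$ when necessary, and $\langle p\rangle=2+|r|$. A Maass form with eigenvalue $\frac14+r^2$ and parity $(-1)^e$ has $p_f=(r,e)$. A holomorphic form of weight $2k$ has $p_f=k$. A *weight* is a Borel function on $\mathcal P$. Norms refer to the measure
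$$d\mu(r,e)=\pi^{-2}r\tanh\pi r\,dr,\qquad \mu(\{k\})=\pi^{-2}(2k-1).\tag{1.1}$$

The Eisenstein series $E_r$ has the $L$-function $\zeta(s+ir)\zeta(s-ir)$ and lies at the point $(r,0)$. Put
$$\sum\nolimits^{\rm sp}a(f)=\sum_f\alpha_fa(f)+\frac2\pi\int_0^\infty\frac{a(E_r)}{|\zeta(1+2ir)|^2}\,dr .\tag{1.2}$$
We shall use the following bound, which holds locally uniformly for $0<\mathrm{Re}\,w<1$ (see (6.14) and (6.21) of [9]):
$$\sum\nolimits^{\rm sp}_{\langle p_f\rangle\le T}|H_f(w)|^4\ll T^{2+8\max(0,\frac12-\mathrm{Re}\,w)+\varepsilon}.\tag{1.3}$$

Bold letters denote elements $\mathbf s=(s,\eta)$ of $\mathbb C\times\mathbb Z/2$, and a complex number $a$ is identified with $(a,0)$. We put $\mathbf u=(1,1)$, $\mathbf r=(ir,e)$, and
$$y^{\mathbf s}=|y|^s(\mathrm{sgn}\,y)^\eta,\qquad \int\cdots d\mathbf s=\frac1{4\pi i}\sum_\eta\int\cdots ds .$$
This is the measure of Mellin inversion on $\mathbb R^\times$. Let
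$$G(\mathbf s)=2(2\pi)^{-s}\Gamma(s)\cos\tfrac12\pi s\quad(\eta=0),\qquad G(\mathbf s)=2i(2\pi)^{-s}\Gamma(s)\sin\tfrac12\pi s\quad(\eta=1).$$
Then
$$G(\mathbf s)G(1-\mathbf s)=(-1)^\eta,\qquad G(\mathbf s+\mathbf u)=\frac{is}{2\pi}G(\mathbf s).\tag{1.4}$$
Define
$$\gamma(\mathbf s,p)=G(\mathbf s+\mathbf r)G(\mathbf s-\mathbf r)=2(2\pi)^{-2s}\Gamma(s+ir)\Gamma(s-ir)\big(\cos\pi s+(-1)^{\eta+e}\cosh\pi r\big).\tag{1.5}$$
At $p=k$ either value of $e$ gives $(-1)^k(2\pi)^{1-2s}\Gamma(k-\frac12+s)/\Gamma(k+\frac12-s)$. In all cases $H_f(1-s)=\gamma(s,p_f)H_f(s)$.

By Stirling's formula, for bounded $\sigma$ and away from the poles,
$$\gamma(\mathbf s,p)\ll\big((1+|\tau+r|)(1+|\tau-r|)\big)^{\sigma-\frac12}.\tag{1.6}$$
If $|\tau|\ge\langle p\rangle^2$, then
$$\gamma(\mathbf s,p)=G(s)^2\Big(1+\sum_{1\le n<N}P_n(r^2)s^{-n}+O\big(\langle p\rangle^{2N}|s|^{-N}\big)\Big),\tag{1.7}$$
where $P_n$ is a polynomial of degree at most $n$.

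For $z\in\mathbb C^4$ put $x_j=\mathrm{Re}\,z_j-\frac12$ and
$$\lambda=\tfrac12\sum_jz_j-1,\qquad z_j^*=\lambda+1-z_j,$$
$$\mathcal X=(\tfrac12+i\mathbb R)^4,\qquad \Omega=\Big\{z:\ \max_j|x_j|<\tfrac12,\ \sum_j|x_j|<1\Big\}.$$
The involution $z\mapsto z^*$ preserves $\lambda$, $\mathcal X$ and $\Omega$. For $J\subset\{1,2,3,4\}$, let $z^J$ arise from $z$ on replacing $z_j$ by $1-z_j$ for $j\in J$. Put
$$X_j(p)=\gamma(1-z_j,p),\qquad Z(z)=\frac{\prod_{i<j}\zeta(z_i+z_j)}{\zeta(z_1+z_2+z_3+z_4)} .$$
We write $X_j^*$, $x_j^*$ for the quantities attached to $z^*$. The fourth moment, the terms predicted by [3], and the remainder are
$$\mathcal S(z;h)=\sum\nolimits^{\rm sp}H_f(z_1)H_f(z_2)H_f(z_3)H_f(z_4)h(p_f),$$
$$\mathcal M_n(z;h)=\sum_{|J|=n}Z(z^J)\int h\prod_{j\in J}X_j\,d\mu,\qquad \mathcal E(z;h)=\mathcal S(z;h)-\sum_{n=0}^4\mathcal M_n(z;h).\tag{1.8}$$

The density of $\sum_n\mathcal M_n$ is regular in $\Omega$. Indeed $\gamma(s,p)\gamma(1-s,p)=1$, so the pole of the $J$-th term along $z_i^J+z_j^J=1$ cancels that of the term indexed by the symmetric difference of $J$ and $\{i,j\}$. Put $d(z)=\sum_j(|x_j|-x_j)<2$. By (1.6) and Cauchy's formula in $z$, the density is $O(\langle p\rangle^{d(z)+\varepsilon})$. Thus $\mathcal E(z;h)=\int h\,d\mathcal E_z$ with a complex measure satisfying
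$$|\mathcal E_z|\{\langle p\rangle\le T\}\ll T^{2+d(z)+\varepsilon}\qquad(z\in\Omega).\tag{1.9}$$
Apart from atoms at the $p_f$ and at the discrete points, $\mathcal E_z$ has a locally bounded density, which is $O(r^2)$ near $r=0$. Also $\mathcal E$ is symmetric in the $z_j$, and
$$\mathcal E(z;h)=\mathcal E\Big(z^J;h\prod_{j\in J}X_j\Big).\tag{1.10}$$

**2.** We next introduce the transformation of weights. For $z\in\Omega$ let
$$A(\mathbf s)=\prod_{j=1}^4G(1-z_j-\mathbf s),\qquad I(\mathbf s)=\gamma(\mathbf s,p)A(\mathbf s)\gamma(\mathbf s+\lambda,q),$$
$$K_z(p,q)=\frac14\int_{(\sigma)}I(\mathbf s)\,d\mathbf s,\qquad U_zh(q)=\int h(p)K_z(p,q)\,d\mu(p),\tag{2.1}$$
where $\max(0,-\mathrm{Re}\,\lambda)<\sigma<1-\max_j\mathrm{Re}\,z_j$.

As $\tau\to\pm\infty$ we have $G(\mathbf s+a)\sim\pm G(s)(|\tau|/2\pi)^a$, with a sign independent of $a$. Hence, at both ends of the path,
$$A(\mathbf s)G(s)^2\sim G(-s-\lambda)^2,\qquad I(\mathbf s)\sim-4\pi^2s^{-2}.\tag{2.2}$$
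By (1.6), the integral of $|I|$ is $O(\langle p\rangle^C\langle q\rangle^C)$. If $z\in\mathcal X$ and $\sigma=\frac14$, then $I\ll(1+|\tau|)^{-11/8}$ uniformly in $p,q$. This remains true when $r_q$ is allowed to move in the strip $|\mathrm{Im}\,r_q|\le\frac18$. For $h\in L^1(\mu)$, therefore, $U_zh$ is regular in that strip and is $O(\|h\|_1)$.

We quote two classical facts. With $x=4\pi\sqrt{|y|}$, put
$$B_{(r,e)}(y)=\pi i\,\frac{J_{2ir}(x)-J_{-2ir}(x)}{\sinh\pi r},\qquad B_k(y)=2\pi(-1)^kJ_{2k-1}(x)\qquad(y>0),$$
$$B_{(r,e)}(y)=4(-1)^e\cosh\pi r\,K_{2ir}(x),\qquad B_k(y)=0\qquad(y<0).$$
For a function $\Phi$ on $\mathbb R^\times$ let $g(p)=\frac14\int\Phi(y)B_p(y)\,dy/|y|$.

The first fact is Kuznetsov's sum formula [8, Theorems 2.3 and 2.5]. If $(y\,d/dy)^j\Phi\ll\min(|y|,|y|^{-1})^2$ for $j\le3$, then
$$\sum\nolimits^{\rm sp}t_f(m)t_f(n)g(p_f)=\sum_\pm\sum_{l\ge1}\frac1lS(m,\pm n;l)\,\Phi\Big(\pm\frac{mn}{l^2}\Big).\tag{2.3}$$
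The second is that $\Phi\mapsto g$ extends to a unitary map of $L^2(\mathbb R^\times,dy/4|y|)$ onto $L^2(\mu)$. This is the spectral theorem for Bessel's operator, that is, the Sears–Titchmarsh expansion [10] for $y>0$ and the Kontorovich–Lebedev expansion [12, Chapter 2] for $y<0$.

The Mellin transform of $B_p$ is $\gamma(\mathbf s,p)$, so the second fact can be restated. Put
$$\hat h(\mathbf s)=\int h(p)\gamma(\mathbf s,p)\,d\mu(p)\qquad(\sigma>0).$$
Taking boundary values on $\sigma=0$, we get a unitary map of $L^2(\mu)$ onto the space with squared norm $(16\pi)^{-1}\sum_\eta\int|F|^2d\tau$. Let $\mathcal A$ be the class of $F(\mathbf s)$ that are regular and $O((1+|s|)^{-200})$ for $|\sigma|\le20$. On $\mathcal A$ the inverse map is
$$F^\flat(p)=\frac14\int_{(\varepsilon)}F(-\mathbf s)\gamma(\mathbf s,p)\,d\mathbf s .$$
With the path reflected from that of (2.1), we have
$$U_zF^\flat(q)=\frac14\int F(-\mathbf s)A(-\mathbf s)\gamma(\lambda-\mathbf s,q)\,d\mathbf s .\tag{2.4}$$
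Shifting the paths shows that $F^\flat$ and $U_zF^\flat$ are $O(\langle\cdot\rangle^{-20})$.

Let $z\in\mathcal X$. For smooth $h,g$ of compact support we have $\int gU_zh\,d\mu=\frac14\int\hat h(\mathbf s)A(\mathbf s)\hat g(\mathbf s+\lambda)\,d\mathbf s$, and the path can be moved to $\sigma=0$. Thus
$$\widehat{U_zh}(-\mathbf s-\lambda)=A(\mathbf s)\hat h(\mathbf s)\qquad(\sigma=0),\tag{2.5}$$
and this extends to $h\in L^1\cap L^2$ by density. On that line $|A|=1$. By (1.4), the factor $A$ attached to $z^*$ takes the value $1/A(\mathbf s)$ at $-\mathbf s-\lambda$. Hence *$U_z$ is unitary on $L^2(\mu)$, with inverse $U_{z^*}$.*

**3.** Three properties of $U_z$ will account for the main terms. Let $z\in\mathcal X$. We assume at first that the $\mathrm{Im}\,z_j$ are linearly independent over $\mathbb Q$.

The first property is
$$X_3^*(q)X_4^*(q)K_z(p,q)=X_1(p)X_2(p)K_{z'}(p,q),\qquad z'=z^{\{1,2\}}.\tag{3.1}$$
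Note that $(z')^*=(z_2^*,z_1^*,1-z_4^*,1-z_3^*)$.

To prove it, let $\mathbf a_1,\mathbf a_2$ be purely imaginary and of the same parity, and let $\mathrm{Re}\,b_j=\frac12$. Put
$$Y_b(x)=\int_{(1/4)}G(\mathbf a_1+\mathbf s)G(\mathbf a_2+\mathbf s)G(b_1-\mathbf s)G(b_2-\mathbf s)x^{-\mathbf s}d\mathbf s .$$
By the beta integral, the Mellin transform of $y^{\mathbf a}(1+y)^{-\mathbf a-b}$ is $G(\mathbf a+\mathbf s)G(b-\mathbf s)/G(\mathbf a+b)$. Therefore
$$Y_b(x)=G(\mathbf a_1+b_1)G(\mathbf a_2+b_2)\,x^{\mathbf a_2}\int_{\mathbb R}y^{\mathbf a_1+b_2}(1+y)^{-\mathbf a_1-b_1}(y+x)^{-\mathbf a_2-b_2}\frac{dy}{|y|},$$
which converges absolutely for $x\ne0,1$. The substitution $y\mapsto-(y+x)/(y+1)$ gives Euler's transformation
$$Y_b(x)=|1-x|^{c}\,Y_{b'}(x)\prod_{i,j}G(\mathbf a_i+b_j),$$
where $b_j'=1-\mathbf a_1-\mathbf a_2-b_j$ and $c=1-\mathbf a_1-\mathbf a_2-b_1-b_2$.

By Parseval's formula, $4K_z=\int Y^{(1)}(x)Y^{(2)}(1/x)\,dx/|x|$. Here $Y^{(1)}$ has the parameters $\pm\mathbf r_p;\,1-z_1,1-z_2$, and $Y^{(2)}$ has $\lambda\pm\mathbf r_q;\,1-z_3,1-z_4$. Apply Euler's transformation to both. The products of the $G$ are $X_1X_2(p)$ and $1/X_3^*X_4^*(q)$. The exponents are $c=z_1+z_2-1$ and $-c$, and $|1-x|^c|1-1/x|^{-c}=|x|^c$. The last factor replaces $\lambda$ by $\lambda-c$, and the remaining integral is $4K_{z'}$. This proves (3.1) for principal points.

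By deformation of the path, $K_z$ is meromorphic in $r_p,r_q$, with singularities only where a pole of one of the $\gamma$ meets a pole of $A$. This does not happen at $r=i(k-\frac12)$. There $\gamma$ has no poles in $\sigma>0$, and the path can be straightened again. So (3.1) holds on all of $\mathcal P$, and by continuity for all $z\in\mathcal X$.

The second property concerns the point $q_1$ with $\mathbf r=(1-z_1^*,0)$:
$$4K_z(p,q_1)=X_2X_3X_4(p)\prod_{2\le i<j\le4}G(z_i+z_j-1).\tag{3.2}$$
We use (3.1) in the form $X_1^*X_2^*K_z=X_3X_4K_{z''}$, with $z''=z^{\{3,4\}}$. In $K_{z''}$ move the path across $s=1-z_2$. The new integral is regular at $q=q_1$, and the residue contributes to $4K_{z''}$ the amount
$$X_2(p)\,G(z_2-z_1)G(z_2+z_3-1)G(z_2+z_4-1)\,X_1^*(q).$$
Now $X_1^*$ has a pole at $q_1$, and $X_2^*(q_1)=G(z_2-z_1)/G(z_3+z_4-1)$. Comparison of the polar parts gives (3.2).

The third property is
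$$\int U_zh\,d\mu=\int h\,d\mu,\qquad\text{if }h\text{ and }U_zh\text{ are }O(\langle\cdot\rangle^{-3}).\tag{3.3}$$
For such $h$, the mean square of $\hat h(\mathbf s)G(s)^{-2}-\int h\,d\mu$ over $\sigma=0$, $|\tau|\asymp T$ tends to $0$ as $T\to\infty$. Indeed, (1.7) deals with the part $\langle p\rangle\le T^{1/3}$, and by unitarity the rest contributes $O(T^{-1/3})$. The same holds for $U_zh$. Now (2.5) and the first relation in (2.2) give (3.3).

REMARK: Kernels of this kind are $6j$ symbols. Their unitarity, their symmetries and their role in spectral reciprocity are discussed by Venkatesh and Wang [11], and no novelty is claimed for (2.5) or (3.1). Formula (3.2) is an analogue of Barnes's second lemma.

**4.** We now prove that
$$\mathcal E(z;g)=\mathcal E(z^*;U_zg)\qquad(g=F^\flat,\ F\in\mathcal A,\ z\in\Omega).\tag{4.1}$$
The arithmetical step is that of [6] and [9], arranged by parity as in [2]. Put
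$$D_\eta(u,v;a/l)=\sum_{m,n\ge1}m^{-u}n^{-v}\big(e^{2\pi iamn/l}+(-1)^\eta e^{-2\pi iamn/l}\big).$$
With $a\bar a\equiv1\bmod l$, Estermann's functional equation [8, Lemma 3.7] reads
$$D_\eta(u,v;a/l)=(-1)^\eta l^{1-u-v}G((1-u,\eta))G((1-v,\eta))D_\eta(1-u,1-v;\bar a/l).$$

Let all $\mathrm{Re}\,z_j$ be close to $3$. By the Hecke relations and (2.3), $\mathcal S(z;g)$ equals
$$\tfrac12\zeta(z_1+z_2)\zeta(z_3+z_4)\sum_{l\ge1}\sum_{\substack{a\bmod l\\(a,l)=1}}\int_{(-1)}F(\mathbf s)l^{2s-1}D_\eta(z_1+s,z_2+s;a/l)D_\eta(z_3+s,z_4+s;\bar a/l)\,d\mathbf s .$$
Move each path to $(-4)$. The residues at $\mathbf s=1-z_j$ add up to $Z(z^{\{j\}})F(1-z_j)$, by Ramanujan's identities, as in (4.7)–(4.10) of [9]. On the new path apply the functional equation and take $-\mathbf s-\lambda$ as the variable. We obtain the same expression with $z^*$ in place of $z$, and with $F$ replaced by $F^*$, where $F^*(-\mathbf s-\lambda)=A(\mathbf s)F(\mathbf s)$. The inverse Mellin transform of $F^*$ is admissible in (2.3). Hence
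$$\mathcal S(z;g)=\sum_jZ(z^{\{j\}})F(1-z_j)+\mathcal S(z^*;g^*),$$
where $g^*$ is the integral (2.4), the path separating the poles of $A$ from those of $\gamma$.

Decrease the $\mathrm{Re}\,z_j$ together to $\frac12$, keeping the imaginary parts generic. The weight $g^*$ remains $O(\langle q\rangle^{-20})$, and is regular for $|\mathrm{Im}\,r|<\min_j\mathrm{Re}\,z_j^*$. As the real parts pass $1$, poles of the zeta-factors cross the paths of the Eisenstein integrals. Thus, on $\mathcal X$,
$$(\mathcal S+\mathcal R)(z;g)=\mathcal M_1(z;g)+(\mathcal S+\mathcal R)(z^*;U_zg),\tag{4.2}$$
where, as in (2.8) of [9],
$$\mathcal R(z;g)=4\sum_j\frac{g(i(z_j-1),0)}{\zeta(3-2z_j)}\prod_{n\ne j}\zeta(1+z_n-z_j)\zeta(z_n+z_j-1).$$

By (3.2) and $\zeta(1-s)=G(s)\zeta(s)$, we have $\mathcal R(z^*;U_zg)=\mathcal M_3(z;g)$. Since $g=U_{z^*}U_zg$, we also have $\mathcal R(z;g)=\mathcal M_3(z^*;U_zg)$. Further, $\mathcal M_1(z^*;U_zg)=0$, because $F^*(1-z_j^*)$ contains the factor $G(1)=0$. Finally, $Z(z)=Z(z^*)$, so (3.1) and (3.3) give
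$$\mathcal M_n(z;g)=\mathcal M_n(z^*;U_zg)\qquad(n=0,2,4),$$
with (3.1) applied twice when $n=4$. Hence (4.2) is (4.1) for generic $z\in\mathcal X$. Both sides of (4.1) are regular in $\Omega$, and the assertion follows.

**5.** To pass to general weights we need a mean square estimate over unit intervals. In this section $z\in\mathcal X$. For $\mathrm{Re}\,w=\frac12$, let $\rho_w$ be the positive measure $h\mapsto\sum^{\rm sp}|H_f(w)|^4h(p_f)$. For any positive measure $\rho$ put
$$\mathcal N(T;\rho)^2=\sum_{n\le T}\frac1n\,\rho\{n\le\langle p\rangle<n+1\}^2 .$$
Let $\theta$ be the infimum of the $a\ge1$ such that $\mathcal N(T;\rho_w)\ll_wT^a$ for every such $w$. It is finite by (1.3), and $\mathcal N(T;|\mathcal E_z|)\ll T^{\theta+\varepsilon}$. We shall show that
$$\theta=1.\tag{5.1}$$
For cusp forms and $w=\frac12$ this is due to Jutila [5] and to Humphries and Khan [4]. We need all $w$, and we follow Jutila's idea of reducing the bound to itself on a shorter range.

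If $h$ is supported in $\langle p\rangle\le T$, then
$$\int_{-T}^T|\hat h(\mathbf s)|^2d\tau\ll T^{4\sigma}\|h\|_2^2\qquad(0\le\sigma\le1).\tag{5.2}$$
In fact $\gamma(\mathbf s+\mathbf u,p)=-(s^2+r^2)\gamma(\mathbf s,p)/4\pi^2$. So the $L^2$-norm of $\hat h(\mathbf s)(s+T)^{-2}$ is $O(T^{-2}\|h\|_2)$ on $\sigma=0$ and $O(\|h\|_2)$ on $\sigma=1$, and the three lines theorem applies.

Next suppose that $g$ is regular and bounded by $H$ for $|\mathrm{Re}\,r|\le T+2$ in a strip of fixed width about the real axis. Then
$$\int_{T'\le\langle p\rangle\le T}|g|\,d\rho\ll T^\varepsilon\mathcal N(T;\rho)\big(\|g\|_2+HT^{-N}\big),\tag{5.3}$$
where the norm is taken over $T'-1\le\langle p\rangle\le T+1$. For, by Bernstein's theorem, on each unit interval $g$ is within $O(HT^{-N-2})$ of a polynomial of degree $O(\log T)$. By Markov's inequality, the maximum of that polynomial exceeds its quadratic mean by at most a power of $\log T$. Cauchy's inequality then gives (5.3).

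From (5.2) and (5.3) we get, by duality,
$$\int_{-T}^T\Big|\int_{\langle q\rangle\le T}\gamma(\mathbf s,q)\,d\mathcal E_z(q)\Big|^2d\tau\ll T^{2\theta+\varepsilon}\qquad(\sigma=\varepsilon).\tag{5.4}$$

Now let $1\le Q\le R^{1-2\varepsilon}$. Let $W$ be a smooth function of $x=\log|r|^2$, with bounded derivatives, supported where $|r|\asymp R$. Let $W^+$ and $W^-$ be its restrictions to the discrete and the principal points, respectively. We claim that, for fixed $\sigma$,
$$\int_{-Q}^Q\big|\mathcal E\big(z;W^\pm\gamma(\mathbf s,\cdot)\big)\big|^2d\tau\ll R^{4\sigma+\varepsilon}Q^{2\theta}.\tag{5.5}$$

Put $\gamma^\pm(s,p)=\frac12\sum_\eta(\pm1)^\eta\gamma(\mathbf s,p)$. At discrete points $\gamma^-$ vanishes. At principal points with $r\ge2|s|$, the function $\gamma^+$ is exponentially small. So we may consider $W\gamma^\pm(s,\cdot)$ instead. Fix $s$ with $|\tau|\le Q$, and define $\omega$ by
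$$\frac1{2\pi i}\int\omega(v)y^vdv=y^\sigma W\big(\log(4\pi^2y\mp\tau^2)\big).$$
It is entire, and $\omega(v)\ll R^{2\sigma-2\mathrm{Re}\,v}(1+|v|)^{-N}$ uniformly in $\tau$. The weight
$$g(p)=\frac1{2\pi i}\int_{(\varepsilon)}\omega(v)\gamma^\pm(i\tau+v,p)\,dv\tag{5.6}$$
belongs to $\mathcal A^\flat$. It is $O((R\langle p\rangle)^{-N})$ for $\langle p\rangle>R^{1+\varepsilon}$ and for $\langle p\rangle<R^{1-\varepsilon}$, as we see on moving the path to the left and to the right, respectively.

In the remaining range we may suppose $|v|\le R^\varepsilon$. On the relevant kind of points, Stirling's formula gives
$$\frac{d}{ds}\log\gamma^\pm(s,p)=\log\frac{|r|^2\mp s^2}{4\pi^2}+O\Big(\frac{1+|s|}{|r|^2}\Big).$$
Hence
$$\gamma^\pm(i\tau+v,p)=\gamma^\pm(i\tau,p)\Big(\frac{|r|^2\pm\tau^2}{4\pi^2}\Big)^v\big(1+O(QR^{-2+\varepsilon})\big),$$
and so
$$g(p)=W\gamma^\pm(s,p)+O(QR^{2\sigma-3+\varepsilon}).\tag{5.7}$$
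By (1.9), this error contributes $O(R^{2\sigma+\varepsilon})$ to $\mathcal E$.

Apply (4.1) to $g$. By (2.4), with $\mathbf v=(i\tau+v,\eta)$,
$$U_zg(q)=\frac1{4\pi i}\sum_\eta(\pm1)^\eta\int_{(-\varepsilon)}\omega(v)A(-\mathbf v)\gamma(\lambda-\mathbf v,q)\,dv .$$
The range $\langle q\rangle>QR^\varepsilon$ contributes negligibly. Indeed, a shift to the right gains arbitrary powers of $Q^2/(R\langle q\rangle)$, and the poles crossed have $|v|\gg\langle q\rangle$. For the other $q$ we use $A\ll1$, Minkowski's inequality in $v$, and (5.4) at $z^*$. This proves (5.5).

We now take $z=(w,w,w,1-w)$, so that $\prod_jH_f(z_j)=|H_f(w)|^4/\gamma(w,p_f)$. We use (5.5) with $\sigma=\frac12$, and bound the main terms by (5.2). This gives
$$\int_{-Q}^Q\Big|\int W^\pm\frac{\gamma(w+i\tau,p)}{\gamma(w,p)}\,d\rho_w(p)\Big|^2d\tau\ll R^\varepsilon\big(R^4+R^2Q^{2\theta}\big).\tag{5.8}$$

Write $t=|r|$. Up to an exponentially small error, the quotient is $e^{i\phi(\tau,t)}$, with $\phi$ real and $\phi(0,t)=0$. By Stirling's formula, $\phi$ is regular for complex $|\tau|\le2Q$, and there $\partial_t\partial_\tau\phi=(2/t)(1+O(Q/R))$. Choose a smooth $\chi\ge0$, supported in $[-1,1]$, whose Fourier transform $\tilde\chi$ is non-negative, with $\tilde\chi(0)=1$. A change of variable gives
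$$\int\chi(\tau/Q)e^{i\phi(\tau,t)-i\phi(\tau,t')}d\tau=Q\tilde\chi(\Delta)+O\Big(\frac{Q^2}{R(1+|\Delta|)^2}\Big),\qquad\Delta=2Q\log\frac t{t'} .$$

Take $W\ge0$, and divide the range of $t$ into intervals $\mathcal I$ of length $cR/Q$, with $c$ small. By positivity, the left side of (5.8) is
$$\gg Q\sum_{\mathcal I}\Big(\int_{\mathcal I}W^\pm d\rho_w\Big)^2,$$
since the $O$-term contributes only $O(Q/R)$ times this quantity. Choosing $Q=R^{1-\kappa}$ and dividing by $QR$, we find
$$2\theta\le\max\big(2+\kappa,\ 2\theta-\kappa(2\theta-1)\big).$$
Hence $2\theta\le2+\kappa$ for every small $\kappa>0$, which is (5.1).

**6.** For $0<\xi\le1$ put
$$w_\xi(q)=\exp(-\xi\log^2|r_q|),\qquad \mathcal E^*_\xi(z;h)=\mathcal E(z^*;w_\xi U_zh).$$
Let $h$ be any weight with $|h|\le1$, supported in $\langle p\rangle\le T$. The central step of our argument is the following pair of bounds, uniform in $\xi$:
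$$\mathcal E^*_\xi(z;h)\ll T^{2+\varepsilon}\quad(z\in\mathcal X),\qquad \mathcal E^*_\xi(z;h)\ll T^C\quad(\text{locally uniformly in }\Omega).\tag{6.1}$$

We first remove the slowly decaying ends of the integral (2.1), which are the source of the difficulty in [9]. Let $Q\ge\langle p\rangle$ be large in terms of $N$. Put
$$b(s)=s^2+r_p^2,\qquad V(s)=\Big(1-(s-4Q)^{-2N}\prod_{n=0}^{N-1}b(s+n)\Big)^N.$$
For $|\sigma|\le Q$ we have $V\ll(1+|s|/Q)^{-N}$, even for complex $|r_p|\le Q$. Thus $V$ is a finite sum $\sum_n(r_p/Q)^{2n}V_n(s)$, where the $V_n$ are independent of $p$ and obey the same bound. We claim that
$$K_z(p,q)=\frac14\int_{(\sigma)}I(\mathbf s)V(s)\,d\mathbf s+O\big((Q\langle q\rangle)^C(Q/|r_q|)^{2N}\big).\tag{6.2}$$

By (1.4),
$$I(\mathbf s+\mathbf u)\prod_j(z_j+s)=I(\mathbf s)\,b(s)\big((s+\lambda)^2+r_q^2\big).\tag{6.3}$$
Define
$$Lm(s)=\frac{m(s-1)}{b(s-1)}\prod_j(z_j+s-1)-(s+\lambda)^2m(s).$$
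Since $\prod_j(z_j+s-1)/b(s-1)=s^2+2\lambda s+O(1)$ at infinity, $L$ preserves the class of rational functions that are finite at infinity.

Take $m=1-V$. For $\nu\le N$, the function $L^\nu m$ is divisible by $\prod_{0\le n<N-\nu}b(s+n)$ and has poles only at $4Q,\dots,4Q+\nu$. By induction and the maximum principle, it is $O(Q^{2\nu})$ for $|s-4Q|\ge Q+\nu$.

The product of $I$ and the first term of $Lm$ is regular between the lines $(\sigma)$ and $(\sigma+1)$. By (2.2) it has the *same* limit at $+i\infty$ and at $-i\infty$. So the two horizontal segments cancel in the limit when we pass from one line to the other, and (6.3) gives
$$r_q^2\int I\,m\,d\mathbf s=\int I\,Lm\,d\mathbf s .$$
Repeating this $N$ times, we obtain (6.2).

Now split $w_\xi$ smoothly into dyadic pieces $W_R$ and a piece supported in a bounded range. The $W_R$ have the properties required in Section 5, uniformly in $\xi$. We may suppose $T$ large. Let $D$ be a large constant. The pieces with $R<T^D$ contribute $O(T^C)$ trivially. For $z\in\mathcal X$ we improve this as follows.

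The pieces with $R\le T^{1+4\varepsilon}$ contribute $O(T^{2+\varepsilon})$, by (5.1), (5.3) and $\|U_zh\|_2=\|h\|_2\ll T$.

For $T^{1+4\varepsilon}<R<T^D$, use (6.2) with $Q=T$. Put $h_n=(r/T)^{2n}h$ and
$$\mathcal D_R(\mathbf s)=\mathcal E\big(z^*;W_R\gamma(\mathbf s+\lambda,\cdot)\big).$$
Up to a negligible error, the contribution is
$$\frac14\sum_n\int_{(\varepsilon)}V_n(s)\hat h_n(\mathbf s)A(\mathbf s)\mathcal D_R(\mathbf s)\,d\mathbf s .$$
We may restrict to $|\tau|\le TR^\varepsilon$. There $A\ll1$, and both $\hat h_n$ and $\mathcal D_R$ have $L^2$-norm $O(T^{1+\varepsilon})$, by (5.2), (5.5) and (5.1). We again get $O(T^{2+\varepsilon})$.

It remains to treat $R\ge T^D$, which we do for all $z\in\Omega$. Put
$$\beta=1-\sum_j|x_j^*|=1-2\,\mathrm{Re}\,\lambda-d(z^*)>0 .$$
In (6.2), with $Q=T$, move the path to $\sigma=-1+\frac14\beta$. By (1.6) and (1.9), the new integral contributes $O(T^CR^{-\beta/3})$. The poles of $\gamma(\mathbf s+\lambda,q)$ contribute negligibly, because of $V$. For $p=(t,e)$ we cross the poles $\pm\mathbf t=(\pm it,e)$, at which $V=1$. They contribute to $K_z$ the amount
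$$\frac14\sum_\pm G(\pm2it)A(\pm\mathbf t)\gamma(\lambda\pm\mathbf t,q).\tag{6.4}$$
For the discrete point $k=1$ we cross $s=-\frac12$. There are no other poles. Thus we need $\mathcal D_R(\mathbf s)$ at $s=\pm it$ and at $s=-\frac12$.

Let $\tilde W_R(v)=\int W_Re^{-vx}dx$, and put
$$g(q)=\frac1{2\pi i}\int\tilde W_R(v)(2\pi)^{2v}\gamma(\lambda+\mathbf s+v,q)\,dv,\qquad\mathrm{Re}(\lambda+s+v)>0 .$$
We repeat the proof of (5.7), now using $|r|^2\pm\tau^2=|r|^2+O(T^2)$. It shows that $g-W_R\gamma(\lambda+\mathbf s,\cdot)$ is $O(T^2R^{2\mathrm{Re}\,\lambda-3+\varepsilon})$ for $R^{1-\varepsilon}\le\langle q\rangle\le R^{1+\varepsilon}$, and is $O((R\langle q\rangle)^{-N})$ elsewhere. By (1.9) and (4.1),
$$\mathcal D_R(\mathbf s)=\mathcal E(z;U_{z^*}g)+O(T^2R^{-\beta/2}),$$
$$U_{z^*}g(p)=\frac1{2\pi i}\int\tilde W_R(v)(2\pi)^{2v}\frac{\gamma(-\mathbf s-v,p)}{A(\mathbf s+v)}\,dv .$$

Move this path to $\mathrm{Re}(s+v)=\frac74$. The new integral is $O(T^CR^{-1}\langle p\rangle^{-9/2})$, which is integrable against $|\mathcal E_z|$. The poles with $\mathrm{Re}\,v\ge\frac12$ contribute $O(T^CR^{-1})$ to $\mathcal D_R$. When $s=-\frac12$ these are all the poles crossed. When $\mathbf s=\mathbf t$ there are also the poles $v=i(\pm r-t)$, for $p=(r,e)$ of the same parity. They contribute to $U_{z^*}g(p)$ the amount
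$$2(2\pi)^{-2it}\sum_\pm c(\pm r)\tilde W_R(i(\pm r-t)),\qquad c(t)=\frac{(2\pi)^{2it}G(-2it)}{A((it,e))}.$$

We combine this with (6.4), note that $d\mu(t,e)=dt/(\pi|G(2it)|^2)$, and sum over $R$. With $W=\sum_{R\ge T^D}W_R$, the range $R\ge T^D$ contributes
$$\frac1{2\pi}\int_{p=(r,e)}\int_{-\infty}^\infty h(|t|,e)\sum_\pm\frac{c(\pm r)}{c(\pm t)}\tilde W(\pm i(r-t))\,dt\,d\mathcal E_z(p)+O(1),\tag{6.5}$$
provided $D\beta$ is large enough.

Each derivative of $W$ of positive order has $L^1$-norm bounded uniformly in $\xi$. Hence $v\tilde W(iv)\ll(1+|v|)^{-N}$ for real $v$. Also $W(x)+W(-x)$ differs from $e^{-\xi x^2/4}$ only for $x\ll\log T$, so that
$$\tilde W(iv)+\tilde W(-iv)=2\sqrt{\pi/\xi}\,e^{-v^2/\xi}+O\big((1+|v|)^{-N}\log T\big).$$
The function $1/c$ is smooth on $\mathbb R$, and Stirling's formula gives
$$\frac{c(\pm r)}{c(\pm t)}-1\ll(1+r^{-1})\,|r-t|\,(1+|r-t|)^C\log\langle p\rangle .$$
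The sum over $\pm$ in (6.5) is therefore
$$\ll\xi^{-1/2}e^{-(r-t)^2/\xi}+(1+r^{-1})(1+|r-t|)^{-N}\log\langle p\rangle\log T.\tag{6.6}$$
By (1.9), the expression (6.5) is $O(T^{2+d(z)+\varepsilon})$. This completes the proof of (6.1).

The proof gives a little more. Suppose that $h$ vanishes at the discrete points, and that it is continuous and vanishes at each principal $p_f$. For fixed $T$, all contributions other than the Gaussian in (6.6) are bounded by a multiple of $\sum_e\int|h(t,e)|dt$. So is the Gaussian integrated against the continuous part of $|\mathcal E_z|$. Against the atoms it tends to $0$ with $\xi$. Thus
$$\limsup_{\xi\to0}|\mathcal E^*_\xi(z;h)|\ll_T\sum_e\int|h(t,e)|\,dt .\tag{6.7}$$

**7.** We call $h$ *compatible* in $|\mathrm{Im}\,r|\le y$ if each $h(r,e)$ extends to an even regular function there, and
$$h(i(k-\tfrac12),0)=h(i(k-\tfrac12),1)=h(k)\qquad(k-\tfrac12\le y).\tag{7.1}$$
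Assume this, with $h\ll\langle p\rangle^{-2-\delta}$ in the strip and at the discrete points, and with $y\notin\frac12+\mathbb Z$. Put $h_\pm(r)=\frac12(h(r,0)\pm h(r,1))$. The reflection formula and a downward shift of the path give
$$\hat h(\mathbf s)=\frac{2i}{\pi(2\pi)^{2s}}\int_{\mathrm{Im}\,r=-y}\Big(\frac{h_+(r)}{\cosh\pi r}+\frac{(-1)^\eta h_-(r)}{\cos\pi s}\Big)\frac{\Gamma(s+ir)}{\Gamma(1-s+ir)}\,r\,dr+\sum_{k>y+\frac12}\mu(\{k\})h(k)\gamma(\mathbf s,k).$$
Here the residues at the zeros of $\cosh\pi r$ have cancelled the terms with $k<y+\frac12$.

The points $s=\frac12-n>-y$, with $n\ge1$, are not poles. For at such a point the quotient of gamma-functions is $\pm\prod_{k\le n}(r^2+(k-\frac12)^2)^{-1}$, and by (7.1) its product with $rh_-(r)$ is regular and odd. So $\hat h$ continues to $\sigma>-y$. If $0<a<y\le a+\frac12$ and $a\notin\frac12+\mathbb Z$, Stirling's formula gives, on $\sigma=-a$,
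$$\hat h(\mathbf s)\ll(1+|s|)^{-2a}\Big(\sum_\pm\int_{\mathrm{Im}\,r=-y}|rh_\pm(r)|\,|dr|+\sum_kk|h(k)|\Big).\tag{7.2}$$

Fix $0<\delta<1$ and $z\in\mathcal X$. Let $\mathcal B$ be the Banach space of continuous weights with $h(p)=o(\langle p\rangle^{-2-\delta})$, under the corresponding supremum norm. Let $\mathcal V_z$ be the set of $h\in\mathcal B$ for which
$$\mathcal E(z;h)=\lim_{\xi\to0}\mathcal E^*_\xi(z;h).\tag{7.3}$$
By (6.1) and a dyadic division, $\mathcal V_z$ is a closed subspace. By (4.1) it contains $\mathcal A^\flat$. We shall show that $\mathcal V_z=\mathcal B$.

Consider the weights that are even and entire in $r$, with Gaussian decay in horizontal strips, and that vanish at all but finitely many discrete points. They are dense in $\mathcal B$. Impose on them (7.1) with $y=21$ and, following Section 3 of [9], the conditions $\int r^{2n}h\,d\mu=0$ for $0\le n\le250$. Then $\hat h$ is regular for $|\sigma|\le20$. For large $|\tau|$ it equals $\int_{\langle p\rangle\le|\tau|^{1/4}}h\gamma\,d\mu$, up to a rapidly decreasing error. So (1.7) shows that $\hat h\in\mathcal A$.

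A continuous functional that vanishes on $\mathcal A^\flat$ is therefore, on our dense subspace, a linear combination of the finitely many conditions imposed. Testing it on the characteristic function of a large $k$, we see that the moments with $n\ge1$ cannot occur. Testing it on $e^{-r^2}\cos Mr$, for either parity and $M\to\infty$, we see that the conditions (7.1) cannot occur. By the Hahn–Banach theorem, $\mathcal V_z$ contains the hyperplane $\int h\,d\mu=0$.

By (1.10) and (3.1), $h\in\mathcal V_z$ if and only if $X_1X_2h\in\mathcal V_{z'}$. So $\mathcal V_z$ also contains the hyperplane $\int X_1X_2h\,d\mu=0$, and similarly for any pair of indices. The function $X_iX_j$ is not constant unless $z_i+z_j=1$. Hence $\mathcal V_z=\mathcal B$, except possibly at $z=(\frac12,\frac12,\frac12,\frac12)$.

To cover that point, let $h$ be the characteristic function of $k=2$. Taking $Q$ fixed in (6.2) and moving to $\sigma=-\frac54$, we get $U_zh\ll\langle q\rangle^{-3}$ locally uniformly on $\mathcal X$. Thus $\mathcal E(z;h)=\mathcal E(z^*;U_zh)$ extends to the exceptional point by continuity. Since $\int h\,d\mu\ne0$, we have $\mathcal V_z=\mathcal B$ there too.

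Now let $h\ll\langle p\rangle^{-2-\delta}$ be continuous merely at the $p_f$. By (1.9) and (6.1), we may multiply it by a continuous cut-off, and so assume that its support is compact. Choose a continuous $h_1$, with bound and support controlled by those of $h$, that agrees with $h$ at all $p_f$ and all discrete points, and such that $\sum_e\int|h-h_1|dt$ is arbitrarily small. Applying (6.7) to $h-h_1$, we obtain (7.3) for $h$.

Finally let $z\in\Omega$. Take a convex open set, with compact closure in $\Omega$, that contains $z$ and meets $\mathcal X$. If $h$ decays like a sufficiently high power, the second bound in (6.1) shows that the regular functions $\mathcal E^*_\xi(\cdot\,;h)$ are uniformly bounded on this set. They converge to $\mathcal E(\cdot\,;h)$ on its intersection with $\mathcal X$, which is a set of uniqueness. By Vitali's theorem, (7.3) holds at $z$.

**8.** We turn to absolute convergence. Let $z\in\mathcal X$ and $0<\delta<\frac12$. Let $h$ be compatible in $|\mathrm{Im}\,r|\le\frac12+\delta$, and $O(\langle p\rangle^{-2-\delta})$ there and at the discrete points. We shall show that
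$$\int_{\langle q\rangle\asymp R}|U_zh|^2d\mu\ll R^{-2-2\delta+\varepsilon}.\tag{8.1}$$
By (5.1) and (5.3), this implies that $U_zh$ is integrable against each $\rho_w$ and against $\langle q\rangle^\varepsilon\mu$.

Suppose first that $g$ is compatible in $|\mathrm{Im}\,r|\le y$, and that $g\ll He^{-|r|/T}$, where $T\le R^{1-3\varepsilon}$. Use (6.2) with $Q=TR^\varepsilon$; the range $\langle p\rangle>Q$ is negligible. Move the path to $\sigma=-a$, and apply (7.2) to the weights $(r/Q)^{2n}g$. Since $A\ll(1+|s|)^{4a}$ on this line, we get
$$U_zg(q)\ll HT^2\,(TR^{\varepsilon-1})^{2a+1}\qquad(\langle q\rangle\asymp R).\tag{8.2}$$

Let $M$ be an integer, large in terms of $\varepsilon$, and put
$$v_T(r)=\exp\Big(-T^{-4M}\prod_{k\le M}\big(r^2+(k-\tfrac12)^2\big)^2\Big).$$
With $T_0=R^\varepsilon$, $T_1\asymp R^{1-4\varepsilon}$, and $T=T_0,2T_0,\dots,\frac12T_1$, write
$$h=hv_{T_0}+\sum_Th\,(v_{2T}-v_T)+h\,(1-v_{T_1}).$$
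The first term satisfies (8.1), by (8.2) with $y=\frac12+\delta$ and $a=\frac12(1+\delta)$. The last term has norm $O(T_1^{-1-\delta})$, and so satisfies (8.1) by unitarity.

For the other terms put $\Lambda=T_1/T$, $h^\Lambda(k)=h(k)$, and
$$h^\Lambda(r,e)=\int_{-\infty}^\infty h(t,e)\,\frac{\sin(2(r-t)\log\Lambda)}{\pi(r-t)}\,e^{-(r-t)^2}dt .$$
This is entire, and is $O(\Lambda^{2y})$ for $|\mathrm{Im}\,r|\le y$. Writing the sine as two exponentials and moving to $\mathrm{Im}\,t=\pm(\frac12+\delta)$, we find that $h-h^\Lambda\ll\Lambda^{-1-2\delta}\langle p\rangle^{-2-\delta}$ on $\mathcal P$. Hence $(h-h^\Lambda)(v_{2T}-v_T)$ has norm $O(T_1^{-1-\delta})$.

The weight $h^\Lambda(v_{2T}-v_T)$ is compatible with $y=M+\frac14$, since it vanishes at all the points concerned. By (8.2) with $a=M-\frac14$, its transform is $O(R^2(T_1R^{\varepsilon-1})^{2M})$, which is negligible. This proves (8.1).

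Conversely, suppose that $h\in L^1\cap L^2$ and $U_zh\in L^1(\mu)$. Then
$$h(p)=\int U_zh(q)K_{z^*}(q,p)\,d\mu(q)$$
almost everywhere. Take $\sigma$ close to $\frac12$ in (2.1). By (1.6), the kernel is bounded in $q$, locally uniformly for $|\mathrm{Im}\,r_p|<\sigma$. So the right side is regular for $|\mathrm{Im}\,r_p|<\frac12$.

As to the decay, take $h=\langle p\rangle^{-2}$. The integrals in (1.8) then fail to converge absolutely for $z\in\mathcal X$, and at the central point $\mathcal S$ diverges. Indeed, over the Maass forms with $\langle p_f\rangle\le T$ we have $\sum\alpha_fH_f(\frac12)^2\gg T^2$ and $\sum\alpha_f\ll T^2$ [8, Theorem 3.1 and (2.3.2)]. Hence $\sum\alpha_fH_f(\frac12)^4\gg T^2$.

**9.** The results of Sections 2, 7 and 8 together give:

**Theorem.** *Let $\mathcal E$ be the remainder (1.8), and $U_z$ the transformation (2.1), which for $z\in\mathcal X$ is unitary on $L^2(\mu)$ with inverse $U_{z^*}$. Let $h$ be any Borel function on $\mathcal P$ that is continuous at the points $p_f$ of the Maass cusp forms and satisfies*
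$$h(p)\ll(2+|r|)^{-2-\delta}\tag{9.1}$$
*for some $\delta>0$.*

*(i) For every $z\in\mathcal X$,*
$$\mathcal E(z;h)=\lim_{\xi\to+0}\mathcal E\big(z^*;\ e^{-\xi\log^2|r|}\,U_zh\big).\tag{9.2}$$

*(ii) The same holds at every $z\in\Omega$, provided $\delta$ is sufficiently large in terms of $z$.*

*(iii) Suppose that each $h(r,e)$ extends to an even regular function satisfying (9.1) for $|\mathrm{Im}\,r|\le\frac12+\delta$, and that $h(\frac12i,0)$ and $h(\frac12i,1)$ both equal the value of $h$ at the discrete point $k=1$. Then, for $z\in\mathcal X$,*
$$\mathcal E(z;h)=\mathcal E(z^*;U_zh),\tag{9.3}$$
*and all the sums and integrals on both sides converge absolutely.*

*(iv) The constants $2$ and $\frac12$ are best possible. With $\delta=0$ in (9.1), the fourth moment may diverge. If $z\in\mathcal X$ and the integrals in the dual main terms converge absolutely, that is, if $U_zh\in L^1(\mu)$, then each $h(r,e)$ agrees almost everywhere with a function regular for $|\mathrm{Im}\,r|<\frac12$.*

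CONCLUDING REMARK. The theorem of [9] concerns weights independent of the parity $e$. Its six auxiliary constants amount to a choice of $h(k)$ for $k=1,2,3,4,5,7$, where there are no cusp forms, and its residual terms are those of (4.2). By (iii), the single value at $k=1$ already secures absolute convergence, and no moment of $h$ need vanish. By (i), the identity does not depend even on that choice. For example, the characteristic function of the principal points with $r\le T$, where $\frac14+T^2$ is not a cuspidal eigenvalue, gives an exact formula for the error term in the fourth moment with a sharp cut-off. For the cubic moment, the residual terms of a reciprocity formula were matched with the recipe of [3] by Kwan [7]. We have not determined the least admissible $\delta$ in (ii) when $z\notin\mathcal X$.
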